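\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Mahler measure of the Fekete polynomials]
{Sharp lower bounds for the Mahler measure of the Fekete polynomials
for all primes and on short arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_p(z)=\sum_{k=1}^{p-1}\bigl(\frac kp\bigr)z^k$ be the Fekete polynomial.
We prove that its Mahler measure is at least $c_*\sqrt p$ for every prime
$p\ge7$, where $c_*=0.6259\ldots$, with equality exactly when $p=13$.
Lower bounds with a constant larger than $1/2$ were previously known for
sufficiently large primes, with no explicit threshold. We also prove the lower
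bound $(\frac12-o(1))\sqrt p$ on every arc that is long compared with $1/p$;
here both the constant and the range are best possible. On arcs that are long
compared with $p^{-1/2}$ we obtain asymptotic formulas for the Mahler measure
and for all $L_q$ means with $q>-1/2$.
\end{abstract}

\maketitle

\section{Introduction and Notation}

Throughout, $p$ is an odd prime, $\chi(k):=\bigl(\frac kp\bigr)$ is the Legendre
symbol, and $e(s):=e^{2\pi is}$. The Fekete polynomial attached to $p$ is
\[
f_p(z):=\sum_{k=1}^{p-1}\chi(k)z^k .
\]
For a polynomial $P$, real numbers $\alpha<\beta$, and $q\ne0$, put
\[
M_q(P,[\alpha,\beta]):=\Bigl(\frac1{\beta-\alpha}\int_\alpha^\beta|P(e^{it})|^q\,dt\Bigr)^{1/q},
\]
with the value $0$ if $q<0$ and the integral diverges. The Mahler measure on
$[\alpha,\beta]$ is
\[
M_0(P,[\alpha,\beta]):=\exp\Bigl(\frac1{\beta-\alpha}\int_\alpha^\beta\log|P(e^{it})|\,dt\Bigr).
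\]
We omit the interval when it is $[0,2\pi]$. If $P$ has leading coefficient
$\pm1$, then Jensen's formula expresses $M_0(P)$ as the product of
$\max\{1,|z|\}$ over the zeros of $P$. Zeros are always counted with
multiplicity. We write $x_+:=\max\{x,0\}$. Constants implied by $O$ and $\ll$
are absolute unless a subscript indicates otherwise.

Erd\'elyi and Lubinsky \cite{EL} used the values of $f_p$ at the $p$-th roots
of unity to obtain the following bound.

\begin{theorem}\label{EL}
We have $M_0(f_p)\ge(\frac12-o(1))\sqrt p$ as $p\to\infty$.
\end{theorem}

Erd\'elyi \cite{E18} went beyond $1/2$ by examining where the zeros of $f_p$ lie
on the unit circle. His proof draws on the work of Conrey, Granville, Poonen,
and Soundararajan \cite{CGPS}.

\begin{theorem}\label{Er}
For some absolute constants $c>1/2$ and $p_0$, every prime $p\ge p_0$ satisfies
$M_0(f_p)\ge c\sqrt p$.
\end{theorem}

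The limiting behavior was later found by Klurman, Lamzouri, and Munsch
\cite{KLM}. Let $X_m$, $m\in\mathbb Z$, be independent uniform random signs, let
$\theta$ be uniform on $[0,1]$ and independent of them, and put
\[
\mathcal G:=\frac{\sin\pi\theta}{\pi}\Bigl|\sum_{m\in\mathbb Z}\frac{X_m}{\theta-m}\Bigr|,
\qquad k_0:=\exp(\mathbb E\log\mathcal G),\qquad
k_q:=(\mathbb E\,\mathcal G^q)^{1/q}\quad(q\neq0).
\]

\begin{theorem}\label{KLM}
For each fixed $q\ge0$ we have $M_q(f_p)=(k_q+o(1))\sqrt p$ as $p\to\infty$.
\end{theorem}

The value given in \cite{KLM} is $k_0=0.74083\ldots$. Mossinghoff \cite{Mo} and
Bober, Klurman, and Shala \cite{BKS} proved analogous formulas for shifted and
generalized Fekete polynomials. Theorems \ref{Er} and \ref{KLM} both come from
limit theorems, and neither says for which primes a given lower bound holds.

For subarcs, Erd\'elyi \cite{E11} proved the following. Upper bounds for $M_q$,
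$q>0$, on arcs of length at least $2p^{-1/2+\varepsilon}$ are in \cite{E12}.

\begin{theorem}\label{arcs}
For some absolute constant $c>0$ we have $M_0(f_p,[\alpha,\beta])\ge c\sqrt p$
whenever $p^{-1/2}(\log p)^{3/2}\le\beta-\alpha\le2\pi$.
\end{theorem}

\section{New Results}

Our main result removes the threshold from Theorem \ref{Er} and gives the best
possible constant.

\begin{theorem}\label{main}
Let $c_*:=M_0(f_{13})/\sqrt{13}=0.6259\ldots$. Then
\[
M_0(f_p)\ge c_*\sqrt p\qquad\text{for every prime }p\ge7 .
\]
If $p\ge7$ and $p\ne13$, then $M_0(f_p)>0.626\sqrt p$.
\end{theorem}

The polynomials $f_3(z)=z(1-z)$ and $f_5(z)=z(1-z)^2(1+z)$ have Mahler measure
$1$. Hence $M_0(f_p)\ge\sqrt{p/3}$ for every $p\ne5$, and $5$ is the only prime
with $M_0(f_p)\le\frac12\sqrt p$.

The next result contains Theorems \ref{EL} and \ref{arcs}, and it applies to arcs
as short as $2\pi/p$.

\begin{theorem}\label{short}
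There is an absolute constant $C$ such that
\[
M_0\Bigl(f_p,\Bigl[\alpha,\alpha+\frac{2\pi N}p\Bigr]\Bigr)
\ge\frac{\sqrt p}2\,\exp\Bigl(-\frac{C\log^2(2N)}N\Bigr)
\]
for all $p$, all real $\alpha$, and all real $N$ with $1\le N\le p$. If
$N=N(p)\to\infty$ and $N=o(\log p)$, then the infimum of the left-hand side over
$\alpha$ is $(\frac12+o(1))\sqrt p$.
\end{theorem}

So the constant $1/2$ is optimal for short arcs. The range is optimal as well.
For $p\equiv1\pmod4$, $\alpha=0$, and $N<1$, the left-hand side is
$O(N^2\sqrt p)$, by \eqref{interp} and \eqref{origin} below.

Our last result extends Theorem \ref{KLM} to subarcs and to negative exponents.

\begin{theorem}\label{asym}
Fix $q>-1/2$. If $\beta_p-\alpha_p\le2\pi$ and
$(\beta_p-\alpha_p)\sqrt p\to\infty$ as $p\to\infty$, then
\[
M_q(f_p,[\alpha_p,\beta_p])=(k_q+o(1))\sqrt p ,
\]
and $0<k_q<\infty$.
\end{theorem}

The range of $q$ cannot be enlarged. For $p\equiv1\pmod4$ the polynomial $f_p$
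has a double zero at $1$, so $M_q(f_p)=0$ when $q\le-1/2$. We do not determine
the best constant for arcs whose length is between $(\log p)/p$ and $p^{-1/2}$.

As in \cite{EL} and \cite{E18}, we begin by comparing $M_0(f_p)$ with a product
over the $p$-th roots of unity. In that comparison each zero costs a factor of
at most $2^{1/p}$. About half of the zeros are forced onto the unit circle by
sign changes. The new point is that any other zero can be costly only if a
certain modified Hilbert transform of $\chi$ is large nearby, and the mean
square of this transform is known exactly. This proves Theorem \ref{main} for
all but seven primes. Those seven need short numerical evaluations, which are
listed in Section 5.

The analysis of $f_p$ between consecutive roots of unity goes back to
\cite{M80} and \cite{CGPS}. The random model, and the use of two derivatives in
Lemma \ref{neg}, are from \cite{KLM}. The geometrically spaced poles in Lemma
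\ref{approx} are a classical device of rational approximation; see \cite{N}.

\section{Lemmas}

Define
\[
H(s):=\sum_{m\in\mathbb Z}\frac{\chi(m)}{s-m}
=\frac\pi p\sum_{m=1}^{p-1}\chi(m)\cot\frac{\pi(s-m)}p,
\qquad G(t):=\frac{|f_p(e(t/p))|}{\sqrt p}\quad(t\in\mathbb R).
\]
Both halves of the series converge, since $\chi$ has bounded partial sums. The
first lemma is classical; compare \cite{M80} and \cite{CGPS}.

\begin{lemma}\label{gauss}
There is a number $\tau$ with $|\tau|=\sqrt p$ such that
\begin{equation}\label{interp}
f_p(e(s/p))=\tau\,\frac{e(s)-1}{2\pi i}\,H(s),\qquad s\in\mathbb C .
\end{equation}
In particular, $G(t)=\pi^{-1}|H(t)\sin\pi t|$. Moreover,
$\sum_{k=0}^{p-1}\chi(k)\chi(k+m)$ equals $p-1$ if $p\mid m$, and $-1$ otherwise.
\end{lemma}

Let $\nu:=1$ if $p\equiv3\pmod 4$, and $\nu:=2$ if $p\equiv1\pmod4$. Let
$\mathcal Z$ be the multiset of zeros $s\ne0$ of $H$ with $0\le\Re s<p$. Put
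\[
w(s):=\log\bigl|1-e(\Re s+i|\Im s|)\bigr|,\qquad\text{so that}\quad
w(s)\le\log\bigl(1+e^{-2\pi|\Im s|}\bigr).
\]

\begin{lemma}\label{product}
The multiset $\mathcal Z$ has $p-2-\nu$ elements, and
\[
p\log\frac{M_0(f_p)}{\sqrt p}=\log\frac{2L(\nu,\chi)}{(2\pi)^\nu}-\sum_{s\in\mathcal Z}w(s).
\]
\end{lemma}

\begin{lemma}\label{nearzero}
If $s\neq0$ is a zero of $H$ with $|\Re s|\le1$ and $|\Im s|\le1/2$, then
$w(s)<0$. For real $t$ with $|t|\le1$ we have $G(t)\gg|t|^3+p^{-1/4}t^2$.
\end{lemma}

For $1\le k\le p-2$ consider the squares
\[
S_k:=\{s:\ k\le\Re s\le k+1,\ |\Im s|\le1/2\},
\]
and let $\mathcal D$ be the set of those $k$ for which $\chi(k+1)=-\chi(k)$.

\begin{lemma}\label{count}
Let $1\le k\le p-2$. If $k\notin\mathcal D$, then $H$ has exactly one zero in
$S_k$, and it lies in $(k,k+1)$. If $k\in\mathcal D$, then $H$ has at most two
zeros in $S_k$.
\end{lemma}

The transform mentioned in Section 2 is
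\[
T_k:=\frac{\chi(k-2)-\chi(k+2)}5+\sum_{m=3}^\infty\frac{\chi(k-m)-\chi(k+m)}{2m},
\qquad\text{and we put}\quad r_k:=-\chi(k)\frac{T_k+T_{k+1}}2 .
\]
For $p\ge7$, grouping the terms by residue classes gives the finite expression
\begin{equation}\label{finite}
T_k=\sum_{m=1}^{(p-1)/2}(\kappa_m-\delta_m)\bigl(\chi(k-m)-\chi(k+m)\bigr),
\qquad\kappa_m:=\frac\pi{2p}\cot\frac{\pi m}p,
\end{equation}
where $\delta_1=1/2$, $\delta_2=1/20$, and $\delta_m=0$ for $m\ge3$.

\begin{lemma}\label{key}
Let $k\in\mathcal D$, let $s\in S_k$ be a zero of $H$, and let $v:=2|\Im s|$. Then
\[
r_k\ge\frac2{1+1.4v^2}-0.63\qquad\text{and}\qquad w(s)\le0.0424+0.3\,(r_k)_+^2 .
\]
\end{lemma}

Call $k\in\{1,\dots,p-1\}$ \emph{idle} if $\chi(k)T_k>0$ and
$\chi(k-1)=\chi(k)$, or if $\chi(k)T_k<0$ and $\chi(k+1)=\chi(k)$. Let $V\ge0$
be the sum of $T_k^2$ over the idle $k$.

\begin{lemma}\label{energy}
For $p\ge7$ we have
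\[
2\sum_{k\in\mathcal D}(r_k)_+^2\le0.2775\,p-2.46+\frac6p-V .
\]
\end{lemma}

The remaining lemmas are needed only for subarcs.

\begin{lemma}\label{neg}
Let $I$ be an interval of length $N$, where $1\le N\le p$. Then
\[
\int_IG(t)^{-1/4}\,dt\ll N,\qquad\text{and}\qquad
\int_IG(t)^{-\sigma}\,dt\ll_\sigma N+p^{1/8}\quad(0<\sigma<1/2).
\]
\end{lemma}

For a positive integer $n$ let $I_n:=[\frac12,n+\frac12]$.

\begin{lemma}\label{rational}
Let $R(t)=P(t)/\bigl(Q(t)\prod_{m=1}^n(t-m)\bigr)$, where $Q$ is a polynomial of
degree $d$ with all its zeros in $\mathbb R\setminus I_n$, and $P$ is a
polynomial of degree at most $n+d$. If $R$ has residue $\pm1$ at each of
$1,\dots,n$, then
\[
\int_{I_n}\log\frac{|R(t)\sin\pi t|}\pi\,dt\ge-(n+d)\log2-O(\log(2n)).
\]
\end{lemma}

\begin{lemma}\label{approx}
Suppose that $p$ divides none of the integers $k+1,\dots,k+n$. Then there is a
function $R$ as in Lemma \ref{rational}, with $d\ll\log^2(2n)$, such that
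$|H(k+t)-R(t)|\ll n^{-5}$ on $I_n$.
\end{lemma}

The first estimate below is Weil's \cite{W}. The second follows from it by
Theorem 1.1 of Fouvry, Kowalski, Michel, Raju, Rivat, and Soundararajan
\cite{F}. That theorem states that if a function on $\mathbb Z/p\mathbb Z$ and
its unitary Fourier transform are both bounded by $c$, then its sum over an
interval $J$ with $\sqrt p<|J|\le p$ has modulus at most
$c\sqrt p\log(4e^8|J|/\sqrt p)$.

\begin{lemma}\label{weil}
Let $r\ge1$, let $m_1,\dots,m_r$ be distinct modulo $p$, and let
$\varphi(k):=\prod_{j=1}^r\chi(k+m_j)$. For every integer $h$ and every interval
$J$ of at most $p$ integers,
\[
\Bigl|\sum_{k=0}^{p-1}\varphi(k)e(hk/p)\Bigr|\le r\sqrt p,\qquad
\Bigl|\sum_{k\in J}\varphi(k)\Bigr|\ll r\sqrt p\,\log\Bigl(2+\frac{|J|}{\sqrt p}\Bigr).
\]
\end{lemma}

We also need the following theorem of M. Riesz \cite{R}.

\begin{lemma}\label{riesz}
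For $1<r<\infty$, the map $(x_k)\mapsto\bigl(\sum_{m\ne0}x_{k+m}/m\bigr)$ is
bounded on $\ell^r(\mathbb Z)$.
\end{lemma}

\section{Proofs of the Lemmas}

\begin{proof}[Proof of Lemma \ref{gauss}]
Let $\tau:=f_p(e(1/p))$ be the Gauss sum. Then $|\tau|=\sqrt p$ and
$f_p(e(m/p))=\tau\chi(m)$. Lagrange interpolation at the $p$-th roots of unity
gives
\[
f_p(e(s/p))=\tau\,\frac{e(s)-1}p\sum_{m=1}^{p-1}\frac{\chi(m)}{e((s-m)/p)-1}.
\]
Now use $1/(e(x)-1)=-\frac12+\frac1{2i}\cot\pi x$ and $\sum_m\chi(m)=0$. For the
last assertion, write $\chi(k)\chi(k+m)=\chi(1+mk^{-1})$ when $p\nmid k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{product}]
Pairing $m$ with $-m$ gives
\begin{equation}\label{origin}
H(s)=-2\sum_{m=1}^\infty\frac{m\chi(m)}{m^2-s^2}\quad(\nu=1),\qquad
H(s)=-2s\sum_{m=1}^\infty\frac{\chi(m)}{m^2-s^2}\quad(\nu=2).
\end{equation}
Since $L(\nu,\chi)>0$, formula \eqref{interp} shows that
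$g(z):=f_p(z)/(z(z-1)^\nu)$ is a polynomial of degree $p-2-\nu$ with
$|g(1)|=2\sqrt p\,L(\nu,\chi)(p/2\pi)^\nu$. Its zeros are the points $e(s/p)$,
$s\in\mathcal Z$. As $\prod_{j=1}^{p-1}|e(j/p)-1|=p$, we get
\[
\frac{2L(\nu,\chi)}{(2\pi)^\nu}\,p^{p/2}=\prod_{j=0}^{p-1}|g(e(j/p))|
=\prod_{s\in\mathcal Z}|e(s)-1|
=\prod_{s\in\mathcal Z}\max\{1,|e(s/p)|\}^p\,e^{w(s)} .
\]
Jensen's formula completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nearzero}]
In the given rectangle we have $|1-s^2|\le5/4$ and $|m^2-s^2|\ge m^2-1$.

Let $\nu=2$. Since $\sum_{m\ge2}(m^2-1)^{-1}=3/4<4/5$, the term $m=1$ dominates
in \eqref{origin}. So $H$ has no zero $s\ne0$ in the rectangle. For real
$|t|<1$ we also get $|H(t)|\ge|t|/(2(1-t^2))$, whence $G(t)\gg t^2$.

Let $\nu=1$. Then $\Im H(s)=-2\Im(s^2)\sum_{m\ge1}m\chi(m)|m^2-s^2|^{-2}$. The
sum is positive, because $\sum_{m\ge2}m(m^2-1)^{-2}=5/16<16/25$. Hence $s^2$ is
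real at any zero. For real $|t|<1$,
\[
-\frac{H(t)}2=L(1,\chi)+t^2\sum_{m=1}^\infty\frac{\chi(m)}{m(m^2-t^2)}
\ge L(1,\chi)+\frac{3t^2}{4(1-t^2)}>0 .
\]
So any zero is purely imaginary, and then $w(s)<0$. The class number formula
gives $L(1,\chi)\gg p^{-1/2}$. Therefore $G(t)\gg p^{-1/2}|t|+|t|^3$, which
implies the stated bound.
\end{proof}

In the next two proofs $n$ runs over the odd integers, and we write
\[
s=k+\frac{1+u}2,\qquad u=a+iv,\qquad y_n:=\chi(k)\chi\Bigl(k+\frac{n+1}2\Bigr),
\]
\[
h(u):=\frac{\chi(k)H(s)}2=\sum_n\frac{y_n}{u-n}.
\]
The square $S_k$ becomes $|a|\le1$, $|v|\le1$. We have $|y_n|\le1$ and
$y_{-1}=1$. Also $y_1=-1$ if $k\in\mathcal D$, and $y_1=1$ otherwise.

\begin{proof}[Proof of Lemma \ref{count}]
Note that $\Im h(u)=-v\sum_ny_n|u-n|^{-2}$, and that for real $u$ the last sum
is $-h'(u)$. By convexity and evenness in $a$,
\[
\sum_{|n|\ge3}\frac1{|u-n|^2}\le\sum_{|n|\ge3}\frac1{(n-a)^2}\le\frac{\pi^2}{12}-\frac14
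<\frac12+\frac15\le\frac1{|u-1|^2}+\frac1{|u+1|^2}.
\]
So if $y_1=1$, then $h$ has no nonreal zero in the square, and $h'<0$ on
$(-1,1)$, where $h$ goes from $+\infty$ to $-\infty$. This is the first assertion.

Now let $y_1=-1$. We claim that
\begin{equation}\label{abound}
|a|\le0.53\quad\text{for every nonreal zero $u$ of $h$ in the square.}
\end{equation}
Indeed, $\Im h(u)=0$ gives
\[
4|a|\le\sum_{|n|\ge3}\frac{|u-1|^2|u+1|^2}{|u-n|^2}
\le(4+a^4)\sum_{|n|\ge3}\frac1{1+(n-a)^2},
\]
because each term of the first sum increases with $|v|$. The last sum is even
and convex in $a\in[-1,1]$, and its value at $a=1$ is
$\frac\pi2\coth\frac\pi2-\frac65<0.513$. The function $4a-0.513(4+a^4)$
increases on $[0,1]$ and is positive at $0.53$. This proves \eqref{abound}.

The number of zeros of $h$ in $(-1,1)$ is even, since $h\to+\infty$ at both
ends, and the nonreal zeros come in conjugate pairs. Suppose that there are more
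than two zeros in the square. Then four of them, $u_1,\dots,u_4$, are the zeros
of a real monic quartic $Q$, and $Q(\pm1)>0$. Expanding $n/Q(n)$ in partial
fractions shows that $\sum_nny_n/Q(n)=0$. Hence
\[
\frac1{Q(1)}+\frac1{Q(-1)}\le\sum_{|n|\ge3}\frac{|n|}{(|n|-1)^4}
=\frac{2\zeta(3)+\zeta(4)}8<0.44 .
\]
On the other hand, \eqref{abound} gives $|1-u_j^2|^2\le4+0.53^4<4.08$ for each
$j$. Thus $Q(1)Q(-1)<4.08^2$, and the left-hand side exceeds $2/4.08>0.49$. This
is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
By conjugation we may assume $\Im s\ge0$, so that the two meanings of $v$ agree.
The definition of $r_k$ reads
\[
r_k=\sum_{n\ge3}b_n(y_n-y_{-n}),\qquad
b_3=\frac1{10},\quad b_5=\frac{11}{60},\quad b_n=\frac n{n^2-1}\quad(n\ge7).
\]
Put $A_n:=\Re\frac1{n-u}$ and $B_n:=\Re\frac1{n+u}$. The equation $\Re h(u)=0$
says that $\Re\frac2{1-u^2}=\sum_{n\ge3}(y_nA_n-y_{-n}B_n)$. Therefore
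$r_k\ge\Re\frac2{1-u^2}-\sum_{n\ge3}d_n$, where
\[
d_n:=|A_n-b_n|+|B_n-b_n|=\max\{|A_n+B_n-2b_n|,\ |A_n-B_n|\}.
\]
The function $x/(x^2+v^2)$, $x>0$, is at most $1/x$, and its derivative has
modulus at most $1/x^2$. So
\[
A_n+B_n\le\frac{2n}{n^2-a^2},\qquad|A_n-B_n|\le\frac{2|a|}{n^2-1}.
\]
As $A_3,B_3>1/10$ and $A_5+B_5>11/30$, it follows that
\[
d_3\le\frac7{15}+\frac{a^2}{12},\qquad
d_5\le\max\Bigl\{\frac1{30}+\frac{a^2}{60},\ \frac{|a|}{12}\Bigr\}\le\frac1{30}+\frac{a^2}{19}.
\]
For $n\ge7$ we have
\[
|A_n+B_n-2b_n|\le\Bigl|\frac{2n}{n^2-u^2}-\frac{2n}{n^2-1}\Bigr|
\le\frac2{n^2-1}\cdot\frac7{48}\,|1-u^2|,
\]
and $\sum_{n\ge7}2/(n^2-1)=1/6$. Put $X:=1-a^2+v^2$ and $Y:=X+4a^2v^2/X$. Then
$\Re\frac2{1-u^2}=2/Y$ and $|1-u^2|=\sqrt{XY}\le Y$. Altogether,
\begin{equation}\label{rk}
r_k\ge\frac2Y-\frac12-\frac{a^2}7-\frac16\max\Bigl\{|a|,\ \frac{7Y}{48}\Bigr\}.
\end{equation}
If $v>0$, then \eqref{abound} and $X\ge2v\sqrt{1-a^2}$ give
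\begin{equation}\label{Y}
Y\le1+v^2+a^2(2.36v-1)\le1+1.4v^2,
\end{equation}
where the second step uses $x-1\le x^2/4$. If $v=0$, then \eqref{Y} is trivial.

Suppose first that $0\le v\le1/4$. Then $Y\le1+v^2-0.41a^2$. Using
$2/Y\ge4-2Y$ and $(0.82-\frac17)a^2-\frac{|a|}6\ge-0.011$ in \eqref{rk}, we obtain
\begin{equation}\label{smallv}
r_k\ge1.5-2v^2-0.025(1+v^2)\ge1.475-1.33v .
\end{equation}
For every $v\in(0,1]$, inequalities \eqref{abound}, \eqref{rk}, and \eqref{Y} give
\[
r_k\ge\frac2{1+1.4v^2}-\frac12-\frac{0.53^2}7-\frac{0.53}6\ge\frac2{1+1.4v^2}-0.63 .
\]
Together with \eqref{smallv} for $v=0$, this is the first assertion.

The cubic $(1+1.4v^2)(2.105-1.33v)$ is less than $1.93$ at $v=1/4$. It is less
than $1.99$ at its local maximum $v=0.728\ldots$. So it is less than $2$ on
$[1/4,1]$, and the first assertion gives $r_k\ge1.475-1.33v$ there too. It
remains to show that
\[
F(v):=0.0424+0.3(1.475-1.33v)^2-\log(1+e^{-\pi v})\ge0,\qquad0\le v\le1 .
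\]
The function $F''(v)=0.6\cdot1.33^2-\frac{\pi^2}4\cosh^{-2}\frac{\pi v}2$ is
increasing and vanishes at some $v_0\in(0.6,1)$. We have $F(1)>0.006$ and
$F'(1)<0.015$, so $F>0$ on $[v_0,1]$ by convexity. Since $F(0)>0.001$, we also
have $F>0$ on $[0,v_0]$ by concavity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{energy}]
For $k\in\mathcal D$ we have $2r_k=-\chi(k)T_k+\chi(k+1)T_{k+1}$, and so
\[
2(r_k)_+^2\le(-\chi(k)T_k)_+^2+(\chi(k+1)T_{k+1})_+^2 .
\]
When this is summed over $\mathcal D$, each $T_j^2$ occurs at most once, and it
does not occur if $j$ is idle. Thus
$2\sum_{k\in\mathcal D}(r_k)_+^2\le\sum_{k=0}^{p-1}T_k^2-V$.

By Lemma \ref{gauss}, the functions $k\mapsto\chi(k-m)-\chi(k+m)$, $1\le m<p/2$,
are orthogonal on $\mathbb Z/p\mathbb Z$, each with squared norm $2p$. Hence
\eqref{finite} and the identity $\sum_{m=1}^{p-1}\cot^2(\pi m/p)=(p-1)(p-2)/3$ give
\[
\sum_{k=0}^{p-1}T_k^2=\frac{\pi^2(p-1)(p-2)}{12p}
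+p\Bigl(\frac12+\frac1{200}-2\kappa_1-\frac{\kappa_2}5\Bigr).
\]
Since $\cot x\ge1/x-0.36x$ for $0<x\le2\pi/7$, this is at most
\[
\Bigl(\frac{\pi^2}{12}-0.545\Bigr)p-\frac{\pi^2}4+\Bigl(\frac16+0.432\Bigr)\frac{\pi^2}p
\le0.2775\,p-2.46+\frac6p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{neg}]
Suppose that $p\nmid k(k+1)$, and let $0<t<1$. We have
$\sum_{m\ne0,1}|t-m|^{-j}\le2\zeta(j)$ for $j=2,3$, so the two nearest poles
dominate the relevant derivative of $H$:
\begin{align*}
|H'(k+t)|&\ge\tfrac12\bigl(t^{-2}+(1-t)^{-2}\bigr)&&\text{if }\chi(k+1)=\chi(k),\\
|H''(k+t)|&\ge t^{-3}+(1-t)^{-3}&&\text{if }\chi(k+1)=-\chi(k).
\end{align*}
Let $0<\delta\le1$, and consider an interval on which $\min\{t,1-t\}$ lies
between $2^{-j-1}$ and $2^{-j}$. There $G(k+t)\le\delta$ implies
$|H(k+t)|\ll2^j\delta$, while $|H'|\gg4^j$ throughout or $|H''|\gg8^j$
throughout. So the set of such $t$ has measure $O(2^{-j}\delta^{1/2})$. Summing
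over $j$, we see that $G\le\delta$ on a subset of $[k,k+1]$ of measure
$O(\delta^{1/2})$. Hence $\int_k^{k+1}G^{-\sigma}\ll_\sigma1$ for
$0<\sigma<1/2$. Only $O(1)$ other intervals $[k,k+1]$ meet $I$, and Lemma
\ref{nearzero} and periodicity cover them.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rational}]
Put
\[
\lambda(s):=\log|s|-\int_{-1/2}^{1/2}\log|s-t|\,dt,\qquad
\Lambda(s):=\sum_{m=1}^n\lambda(s-m).
\]
By concavity, $\lambda(s)\ge0$ for real $|s|\ge1/2$. So $\Lambda\ge0$ on
$\mathbb R\setminus I_n$. We use Stirling's formula in the form
\begin{equation}\label{stirling}
\log j!-\int_0^{j+1/2}\log t\,dt=\tfrac12\log(2\pi)+O\bigl(1/(j+1)\bigr),\qquad j\ge0 .
\end{equation}
With Euler's product for the sine, it gives
$\sum_{m\in\mathbb Z}\lambda(s-m)=\log|2\sin\pi s|$ for real $s$. If $s\in I_n$,
the terms with $m\notin\{1,\dots,n\}$ are nonnegative, so $\Lambda(s)\le\log2$.
The function $\Lambda$ is upper semicontinuous, is harmonic off $I_n$, and tends
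to $0$ at infinity. By the maximum principle, $\Lambda\le\log2$ on $\mathbb C$.

Adding the values of $\Lambda$ at the zeros of $P$, and subtracting those at the
zeros of $Q$, we get
\[
\sum_{m=1}^n\log\Bigl|\frac{P(m)}{Q(m)}\Bigr|
-\int_{I_n}\log\Bigl|\frac{P(t)}{Q(t)}\Bigr|\,dt\le(n+d)\log2 .
\]
The condition on the residues says that $|P(m)/Q(m)|=(m-1)!\,(n-m)!$. By
\eqref{stirling},
\[
\sum_{m=1}^n\Bigl(\log\bigl((m-1)!\,(n-m)!\bigr)-\int_{I_n}\log|t-m|\,dt\Bigr)
=n\log(2\pi)+O(\log(2n)).
\]
Therefore $\int_{I_n}\log|R|\ge n\log(2\pi)-(n+d)\log2-O(\log(2n))$. Finally,
\[
\int_{I_n}\log\frac{|\sin\pi t|}{\pi}\,dt=-n\log(2\pi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{approx}]
Write $x_m:=\chi(k+m)$. The poles to the left of $I_n$ contribute
\[
H_-(t):=\sum_{m\le0}\frac{x_m}{t-m}
=H_-(1)+(1-t)\sum_{m\le0}\frac{x_m}{1-m}\cdot\frac1{t-m}
\]
to $H(k+t)$. Let $J:=\lceil\log_2(2n)\rceil$, and put
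\[
Q_-(t):=\prod_{j=0}^J(t+2^j)^{4J},\qquad
B(t):=\prod_{j=0}^J\Bigl(\frac{t-2^j}{t+2^j}\Bigr)^{4J}.
\]
For $t\in I_n$ all the fractions have modulus at most $1$, and one has modulus at
most $1/3$. So $|B(t)|\le81^{-J}\le n^{-6}$. For $m\le0$ we have $|1/B(m)|\le1$,
where $1/B$ is $0$ at the poles of $B$.

In the last series for $H_-$, replace $1/(t-m)$ by $(1-B(t)/B(m))/(t-m)$. This
changes $H_-$ by $O(n^{-5})$ on $I_n$. Each new fraction belongs to the
finite-dimensional space $\{U/Q_-:\deg U<\deg Q_-\}$. The new series converges
uniformly on $I_n$, so its sum belongs to that space too. We have thus
approximated $H_-$ by a function $R_-=P_-/Q_-$ with
$\deg P_-\le\deg Q_-=4J(J+1)$. The reflection $t\mapsto n+1-t$ gives a similar
approximation $R_+$ for the poles $m>n$. Take
$R(t):=R_-(t)+R_+(t)+\sum_{m=1}^nx_m/(t-m)$.
\end{proof}

\section{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{main}]
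Let $p\ge7$, and put $\Delta_p:=p\log\bigl(M_0(f_p)/(0.626\sqrt p)\bigr)$. We
must show that $\Delta_p>0$ for $p\ne13$, and evaluate $M_0(f_{13})$.

By Lemma \ref{gauss}, exactly $(p-3)/2$ of the integers $1,\dots,p-2$ lie
outside $\mathcal D$. By Lemma \ref{count}, each gives one real element of
$\mathcal Z$, and there $w\le\log2$. Let $\mathcal Z'$ consist of the other
$(p-1)/2-\nu$ elements of $\mathcal Z$, and let $E:=\sum_{s\in\mathcal Z'}w(s)$.
As $-\log0.626>0.4684$, Lemma \ref{product} gives
\begin{equation}\label{first}
\Delta_p\ge0.4684\,p+\log\frac{2L(\nu,\chi)}{(2\pi)^\nu}-\frac{p-3}2\log2-E .
\end{equation}
If $s\in\mathcal Z'$ lies in no square $S_k$ with $k\in\mathcal D$, then Lemmas
\ref{nearzero} and \ref{count} show that $w(s)<0$ or $|\Im s|>1/2$. In both
cases $w(s)\le\log(1+e^{-\pi})<0.0424$. So Lemmas \ref{count}, \ref{key}, and
\ref{energy} give
\[
E\le0.0424\Bigl(\frac{p-1}2-\nu\Bigr)+0.3\Bigl(0.2775\,p-2.46+\frac6p-V\Bigr).
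\]
Substituting this in \eqref{first}, we obtain
\begin{equation}\label{second}
\Delta_p\ge0.0173\,p+\log\frac{2L(\nu,\chi)}{(2\pi)^\nu}+\frac32\log2
+0.0424\Bigl(\nu+\frac12\Bigr)+0.738-\frac{1.8}p+0.3V .
\end{equation}

\emph{Case 1: $p\equiv3\pmod4$.} The class number formula gives
$L(1,\chi)\ge\pi/\sqrt p$. So $\Delta_p\ge0.0173p-\frac12\log p+1.58$. This is
positive, since $0.0173x-\frac12\log x>-1.19$ for all $x>0$.

\emph{Case 2: $p\equiv1\pmod4$ and $p\ge37$.} Let $\rho$ be the product of
$(\ell^2+1)/(\ell^2-1)$ over the primes $\ell\le7$ with $\chi(\ell)=1$. The Euler
product gives $L(2,\chi)\ge\rho\,\zeta(4)/\zeta(2)$, that is,
\begin{equation}\label{L2}
\frac{2L(2,\chi)}{(2\pi)^2}\ge\frac\rho{30}.
\end{equation}
Hence \eqref{second} yields
\begin{equation}\label{third}
\Delta_p\ge0.0173\,p+\log\rho+0.3V-1.58 .
\end{equation}
This is positive for $p\ge97$. It is also positive for $p=73$ and $p=89$, where
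$\chi(2)=1$ and $\rho\ge5/3$.

For each of the four remaining primes, the table lists two idle indices and the
values of \eqref{finite} there, with errors less than $0.01$. Since $\chi$ is
even, $T_{p-k}=-T_k$, and $p-k$ is idle whenever $k$ is. This gives the stated
lower bounds for $V$.
\[
\begin{array}{c|ll|c|c}
p&\multicolumn{2}{c|}{\text{idle values}}&V\ge&\rho\ge\\ \hline
37&T_{12}=0.82&T_{13}=0.81&2.59&5/4\\
41&T_{11}=0.80&T_{12}=0.79&2.46&5/3\\
53&T_{17}=0.93&T_{18}=1.01&3.69&1\\
61&T_{16}=0.52&T_{29}=0.53&1.06&65/48
\end{array}
\]
In each row \eqref{third} gives $\Delta_p>0.05$.

\emph{Case 3: $p=29$.} The set $\mathcal D$ and the numbers $r_k$,
$k\in\mathcal D$, are invariant under $k\mapsto28-k$. For $k\in\mathcal D$ with
$k<14$, formula \eqref{finite} gives the following values, with errors less than
$0.001$.
\[
\begin{array}{c|ccccccc}
k&1&3&7&8&9&12&13\\ \hline
r_k&0.165&-0.049&-0.700&0.925&-0.686&0.259&0.106
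\end{array}
\]
We use the first inequality of Lemma \ref{key}. A zero in $S_k$ forces
$r_k>0.2$, so $k\in\{8,20,12,16\}$. For $k=8,20$ it has $v>0.448$, and so
$w<0.22$. For $k=12,16$ it has $v>0.94$, and so $w<0.051$. Each square contains
at most two of the twelve elements of $\mathcal Z'$, whence
$E\le4(0.22+0.051+0.0424)<1.26$. Since $\chi(5)=\chi(7)=1$, inequality
\eqref{L2} holds with $\rho=325/288$. Now \eqref{first} gives
$\Delta_{29}\ge1.29-E>0$.

\emph{Case 4: $p=13$ or $p=17$.} Here
$f_p(z)=z^{(p-3)/2}(z-1)^2(z+1)P_p(z+1/z)$, where
\[
P_{13}(x)=x^4-2x^2+2x+1,\qquad P_{17}(x)=x^6+2x^5-4x^4-6x^3+4x^2+2x-2 .
\]
If $x=z+1/z$, then $|x-2|+|x+2|=2(|z|+1/|z|)$. So $M_0(f_p)$ is the product,
over the zeros $x$ of $P_p$, of the numbers $\mu(x)\ge1$ defined by
\[
\mu(x)+\frac1{\mu(x)}=\frac{|x-2|+|x+2|}2 .
\]

The polynomial $P_{17}$ changes sign on each of the intervals
\[
(-2.434,-2.433),\quad(-1.523,-1.522),\quad(-0.800,-0.799),\quad(1.644,1.645).
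\]
The first of these zeros has $\mu>1.9$. By Vieta's formulas, the two remaining
zeros are conjugate, with $0<\Re x<0.557$ and $|x|^2>0.409$. Hence both have
$\mu>1.17$. Thus $M_0(f_{17})>1.9\cdot1.17^2>2.6>0.626\sqrt{17}$.

The polynomial $P_{13}$ has real zeros within $10^{-6}$ of $-1.683772$ and
$-0.371507$. Its other two zeros are conjugate, with $\Re x=1.02764$ and
$|x|^2=1.59864$ to within $10^{-5}$. This gives $M_0(f_{13})=2.2567\ldots$ and
$c_*=0.6259\ldots<0.626$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
The Mahler measure in the theorem equals $\sqrt p\,\exp\bigl(N^{-1}\int_I\log G\bigr)$,
where $I$ is an interval of length $N$. We split $I$ into at most three
intervals of length at most $1$ and at most two intervals $k+I_n$ as in Lemma
\ref{approx}. On each interval of the first kind, $\int\log G\ge-O(1)$ by Lemma
\ref{neg}.

For an interval $k+I_n$, take $R$ from Lemma \ref{approx}. Since
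$\log(1+x)\le4x^{1/4}$ for $x\ge0$,
\[
\log\frac{|R(t)\sin\pi t|}\pi\le\log G(k+t)+O\bigl(n^{-5/4}G(k+t)^{-1/4}\bigr),
\qquad t\in I_n .
\]
Lemmas \ref{neg} and \ref{rational} now give
$\int_{k+I_n}\log G\ge-n\log2-O(\log^2(2n))$. Adding the pieces proves the lower
bound.

For the second assertion let $L:=\lfloor\frac1{10}\log p\rfloor$, and put
\[
W(k):=\prod_{|m|\le L}(1+\chi(k+m)),\qquad
Z(k):=\sum_{L<|m|<p/2}\frac\pi p\cot\Bigl(\frac{\pi m}p\Bigr)\chi(k+m).
\]
The $m$-th coefficient in $Z(k)$ has modulus at most $1/|m|$, and
$4^L\le p^{1/7}$. Expanding the products and applying Weil's bound from Lemma
\ref{weil}, we find
\[
\sum_{k=0}^{p-1}W(k)=p+O(4^LL\sqrt p),\qquad
\sum_{k=0}^{p-1}W(k)Z(k)^2\ll\frac pL+4^LL\sqrt p\log^2p\ll\frac pL .
\]
The $k$ within distance $L$ of a multiple of $p$ contribute $O(4^LL)$ to the
first sum. So for large $p$ there is a $k$ such that $\chi(k+m)=1$ for all
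$|m|\le L$, and $Z(k)\ll L^{-1/2}$. For this $k$ the terms with $0<|m|\le L$
cancel in pairs on both sides of
\[
\sum_{m\ne0}\frac{\chi(k+m)}m=\sum_{0<|m|<p/2}\frac\pi p\cot\Bigl(\frac{\pi m}p\Bigr)\chi(k+m),
\]
so that $\sum_{|m|>L}\chi(k+m)/m=Z(k)$. As $N=o(L)$, it follows that
\[
H(k+t)=\pi\cot\pi t+O(L^{-1/2}+N/L),\qquad0\le t\le N .
\]
Thus $G(k+t)\le|\cos\pi t|+o(1)$ uniformly on $[0,N]$. Since $N\to\infty$, the
mean of $\log G$ over $[k,k+N]$ is at most $-\log2+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
Let $I:=[p\alpha_p/2\pi,\,p\beta_p/2\pi]$ and let $N$ be its length, so that
$N\le p$ and $N/\sqrt p\to\infty$. Let $K$ be the set of integers $k$ such that
$[k,k+1]$ meets $I$, and let $J$ be the set of integers within distance $N$ of
$K$. Each of $K$ and $J$ is a union of $O(1)$ intervals of at most $N$ integers.
So Lemma \ref{weil} shows that, for $k$ uniform in $K$ or in $J$, any fixed
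finite family of the variables $\chi(k+m)$ converges in distribution to a family
of independent uniform signs.

For a fixed integer $L\ge2$ put $Z_L(k):=\sum_{|m|>L}\chi(k+m)/m$. We claim that
for every even $r\ge2$,
\begin{equation}\label{tail}
\limsup_{p\to\infty}\Bigl(\frac1N\sum_{k\in K}|Z_L(k)|^r\Bigr)^{1/r}\ll_rL^{-1/3}\log L .
\end{equation}
By Lemma \ref{weil}, periodicity, and partial summation, the terms with
$k+m\notin J$ contribute
\[
O\Bigl(\frac{\sqrt p}N\log\Bigl(2+\frac N{\sqrt p}\Bigr)\Bigr)=o(1)
\]
to $Z_L(k)$. In the other terms we replace $\chi$ by
\[
\psi(j):=\frac1\ell\sum_{i=1}^\ell\chi(j+i),\qquad\ell:=\lceil L^{2/3}\rceil .
\]
The sum of $\chi-\psi$ over any interval is $O(\ell)$, so by partial summation
this causes an error $O(\ell/L)$. By Lemma \ref{riesz} and the triangle
inequality, the kernel $1/m$ restricted to $|m|>L$ acts on $\ell^r(\mathbb Z)$
with norm $O_r(\log L)$. We apply it to the restriction of $\psi$ to $J$. The
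mean of $\psi^r$ over $J$ tends to the $r$-th moment of an average of $\ell$
independent signs, which is $O_r(\ell^{-r/2})$. This proves \eqref{tail}.

For $0<t<1$ we have
\begin{equation}\label{trunc}
G(k+t)=\frac{\sin\pi t}\pi\Bigl|\sum_{|m|\le L}\frac{\chi(k+m)}{t-m}\Bigr|
+O\Bigl(|Z_L(k)|+\frac1L\Bigr).
\end{equation}
Let $\xi=k+t$ be uniformly distributed on $I$. As $p\to\infty$, the main term of
\eqref{trunc} converges in distribution to the variable obtained from
$\mathcal G$ by keeping only the terms with $|m|\le L$. That variable tends to
$\mathcal G$ in mean square as $L\to\infty$. By \eqref{tail}, it follows that
$G(\xi)$ converges to $\mathcal G$ in distribution.

Taking $L=2$ in \eqref{tail} and \eqref{trunc} shows that each positive moment of
$G(\xi)$ stays bounded. By Lemma \ref{neg}, so does $\mathbb E\,G(\xi)^{-\sigma}$
for each $0<\sigma<1/2$. By Fatou's lemma these moments are finite for
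$\mathcal G$ too. Hence $\mathcal G>0$ almost surely, and $0<k_q<\infty$ for
$q>-1/2$. The same bounds make $\log G(\xi)$ and $G(\xi)^q$ uniformly integrable.
Their expectations therefore converge to those of $\log\mathcal G$ and
$\mathcal G^q$, which proves the theorem.
\end{proof}

\end{document}
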